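\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Frob}{\mathrm F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title[Spectral supersaturation and the multiplication table]
{Spectral supersaturation for every number of edges\\
and the multiplication table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f(m)$ be the least number of triangles in a graph with $m$ edges
and spectral radius $\lambda>\sqrt m$. The bound
$f(m)\ge\lfloor(\sqrt m-1)/2\rfloor$ of Ning and Zhai is attained
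infinitely often. We determine the order of $f(m)$ for every large $m$
and obtain an asymptotic formula for almost all $m$. The answer depends
on the divisors of the integers near $m$, and its typical order is
\[
 \sqrt m\,(\log m)^{\delta}(\log\log m)^{3/2-\delta},
\]
where $\delta=0.086\ldots$ is the constant of Erd\H os's multiplication
table problem. For almost all $m$, requiring that the triangles have no
common vertex does not change the minimum asymptotically. For $r\ge3$
and every large $m$, we also determine the order of the least number of
copies of $K_{r+1}$ when $\lambda^2>2(1-1/r)m$. It is typically
$m^{r/2}$, which exceeds the known bound by a factor of $\sqrt m$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Consider a graph $G$ with $m$ edges, $t(G)$ triangles and adjacency
spectral radius $\lambda(G)$. Following \cite{LLZ}, call $G$ a
\emph{Nosal graph} if $\lambda(G)>\sqrt m$. Nosal~\cite{Nosal} showed
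that such a graph has a triangle, and Ning and Zhai~\cite{NZ} proved
that
\begin{equation}
\label{eq:NZ}
 t(G)\ge\left\lfloor\frac{\sqrt m-1}{2}\right\rfloor.
\end{equation}
Let $\tau(G)$ be the least number of vertices meeting all triangles
of $G$. Li, Feng and Peng~\cite{LFP} conjectured that a Nosal graph
with $\tau(G)\ge2$ satisfies
\begin{equation}
\label{eq:CZ}
 t(G)\ge\sqrt m-O(1),
\end{equation}
and Cai and Zhang~\cite{CZ} recently proved this. For larger cliques,
Nikiforov~\cite{Nik} showed that $\lambda(G)^2>2(1-1/r)m$ forces a copy
of $K_{r+1}$. Li, Liu and Zhang~\cite{LLZ} proved that it forces
$\Omega_r(m^{(r-1)/2})$ copies, and for $r\ge3$ Fang, Lin and
Zhai~\cite{FLZ} found the best constant in this bound.

Each of these counting bounds is best possible along a sequence of
values of $m$, but the sequences are sparse. The examples for
\eqref{eq:NZ} and \eqref{eq:CZ}, for instance, are complete bipartite
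graphs with parts of comparable size and one or two extra edges. They
require $m-1$ or $m-2$ to have a divisor of order $\sqrt m$, which fails
for almost all $m$. By contrast, the classical Erd\H os--Rademacher
theorem is sharp for every number of vertices. Its spectral counterpart
is therefore the following problem.

\begin{problem}
Given $m$, determine the least number $f_s(m)$ of triangles in an
$m$-edge Nosal graph with $\tau(G)\ge s$, and the least number $g_r(m)$
of copies of $K_{r+1}$ in an $m$-edge graph with
$\lambda(G)^2>2(1-1/r)m$.
\end{problem}

The case $s=1$ imposes no covering condition. We solve the problem up
to constant factors for every large $m$, and asymptotically for
triangles and almost all $m$. Write $x_+=\max\{x,0\}$ and define
\begin{equation}
\label{eq:D}
 D(m)=\min_{\substack{a,b\in\Z\\1\le a<b}}
 \left\{\sqrt{\frac ba}+(m-ab)_++\frac{b}{b-a}(ab-m)_+\right\}.
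\end{equation}
This function measures how well $m$ can be approximated by a product
of two integers of comparable size.

\begin{theorem}
\label{thm:all}
For every sufficiently large $m$ and every integer
$1\le s\le\sqrt m/30$,
\[
 f_s(m)\asymp\bigl(D(m)+s\bigr)\sqrt m,
\]
with absolute implied constants.
\end{theorem}

To describe the typical behaviour, put
\[
 \delta=1-\frac{1+\log\log2}{\log2}=0.086071\ldots,
\]
\[
 \Phi(x)=(\log x)^{\delta}(\log\log x)^{3/2-\delta},\qquad
 \beta(X,T)=\frac{(\log T)^\delta}{(\log X)^\delta(\log\log X)^{3/2}}.
\]

\begin{theorem}
\label{thm:typical}
Fix $s\ge1$, and let $\omega(m)\to\infty$ arbitrarily slowly. For
almost all $m$,
\begin{equation}
\label{eq:normal}
 \frac{\sqrt m\,\Phi(m)}{\omega(m)}\le f_s(m)
 \le\omega(m)\sqrt m\,\Phi(m)
\end{equation}
and
\begin{equation}
\label{eq:asymptotic}
 f_s(m)=\left(\frac12+o(1)\right)D(m)\sqrt m.
\end{equation}
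Moreover, there is $T_0=T_0(s)$ such that, for large $X$ and
$T_0\le T\le\log X$,
\begin{equation}
\label{eq:count}
 \#\{X<m\le2X:f_s(m)\le T\sqrt m\}\asymp_s X\min\{1,T\beta(X,T)\}.
\end{equation}
\end{theorem}

Thus, for almost all $m$, both \eqref{eq:NZ} and \eqref{eq:CZ} fall short
of the truth by a power of $\log m$, and \eqref{eq:CZ} holds without
any covering hypothesis. The factor $2$ between the two bounds also
disappears, since the right side of \eqref{eq:asymptotic} does not
depend on $s$. For a fixed $T\ge T_0$, the count in \eqref{eq:count} has
the same order as the number of distinct entries of the
$\sqrt X\times\sqrt X$ multiplication table, which was found by
Ford~\cite{Ford}. The count also shows that $\omega(m)$ cannot be
replaced by a constant in the lower bound of \eqref{eq:normal}.

For larger cliques, the gain over the uniform bound is a power of $m$.

\begin{theorem}
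\label{thm:cliques}
Fix $r\ge3$. For every sufficiently large $m$,
\[
 g_r(m)\asymp_r m^{(r-1)/2}
 +m^{r/2}\dist\Bigl(\sqrt{\tfrac{2rm}{r-1}},\,\Z\Bigr).
\]
In particular, if $\omega(m)\to\infty$, then
$m^{r/2}/\omega(m)\le g_r(m)\ll_r m^{r/2}$ for almost all $m$.
\end{theorem}

Other authors have obtained more triangles and cliques by assuming a
spectral surplus; see Bollob\'as and Nikiforov~\cite{BN}, Zhang and
Zhai~\cite{ZZ}, Chen, Li and Tang~\cite{CLT}, and Chen and Li~\cite{CL}.
Our theorems assume only that the threshold is exceeded. Gaps between
the sizes of complete bipartite graphs were used by Breen, Riasanovsky,
Tait and Urschel~\cite{BRTU} in their study of the spread. A different
link between graphs and the multiplication table, through sizes of
induced subgraphs, is due to Narayanan, Sahasrabudhe and
Tomon~\cite{NST}.

The proofs run as follows. A Nosal graph with $T\sqrt m$ triangles
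differs from some $K_{a,b}$ in $O(T)$ edges. The Perron equations give
$\sqrt{b/a}=O(T)$, and a perturbation estimate shows which changes can
lift the spectral radius above $\sqrt m$. This part builds on the use of
spectral moments and second-order perturbation in \cite{CZ}, and it
reduces the problem to the function $D$. Ford's theorem shows that
$D(m)$ is rarely small. To show that it is rarely large, we prove that
integers with a divisor near their square root occur in almost every
interval much longer than their mean gap. For larger cliques, we show
that a suitably scaled Perron vector is close to a $0$--$1$ vector. This
places $m$ near a Tur\'an number.

Notation is fixed in Section~\ref{sec:conventions}.
Section~\ref{sec:triangles} treats Nosal graphs with few triangles,
Section~\ref{sec:divisors} the distribution of $D$, and
Section~\ref{sec:cliques} larger cliques. The three theorems are deduced
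in Section~\ref{sec:proofs}.

\section{Conventions}
\label{sec:conventions}

\subsection{Graphs and matrices}

Graphs are finite and simple, and may be disconnected. We write $A_G$
for the adjacency matrix, $\lambda=\lambda_1\ge\dots\ge\lambda_n$ for
its eigenvalues, and $t=t(G)$. Counting closed walks gives
\begin{equation}
\label{eq:moments}
 \sum_i\lambda_i^2=2m,\qquad\sum_i\lambda_i^3=6t.
\end{equation}
A Perron vector is a nonnegative eigenvector for $\lambda$. The degree
of $v$ is $d(v)$, and $d_W(v)$ is its number of neighbours in $W$.
A sum $\sum_{(u,v)}$ runs over ordered pairs of adjacent vertices. For
disjoint vertex sets $U,W$, let $K_{U,W}$ be the graph on $V(G)$ whose
edges are all pairs between $U$ and $W$. Vectors carry the Euclidean
norm. The operator and Frobenius norms of a matrix are
$\|\cdot\|_{\op}$ and $\|\cdot\|_{\Frob}$.

\subsection{Arithmetic notation}

The notation $F\ll F'$ means $F=O(F')$, and $F\asymp F'$ means
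$F\ll F'\ll F$. Subscripts show the dependence of implied constants.
A statement holds for \emph{almost all} $m$ if it holds on a set of
natural density $1$; limits are then taken along that set. We write
$\varphi$ for Euler's function and $\sigma_0(n)$ for the number of
divisors of $n$.

The expression in braces in \eqref{eq:D} is called the \emph{cost} of
the pair $(a,b)$. It is at least $\sqrt{b/a}+|m-ab|$. For $m\ge2$,
\begin{equation}
\label{eq:D-below}
 D(m)\le\sqrt{b/a}+(m-ab)+2\qquad(1\le a\le b,\ ab\le m).
\end{equation}
Only the case $a=b$ needs comment. There we use the pair $(a-1,a+1)$,
or $(1,2)$ if $a=1$. Apply \eqref{eq:D-below} to $(c-i,c+i)$, where
$c=\lceil\sqrt m\,\rceil$ and $i=\lceil\sqrt{c^2-m}\,\rceil$. Since
$0\le m-(c^2-i^2)\le2i$, we obtain
\begin{equation}
\label{eq:D-universal}
 D(m)\ll m^{1/4}.
\end{equation}

\section{Nosal graphs with few triangles}
\label{sec:triangles}

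The first lemma is a linear stability estimate. Its proof replaces a
singular vector of a matrix by one of the rows, a standard step in
low-rank approximation (see \cite{DRVW}).

\begin{lemma}[Distance from a complete bipartite graph]
\label{lem:edit}
Let $G$ be a Nosal graph with $m$ edges and $T\sqrt m$ triangles. There
are disjoint nonempty sets $U,W\subseteq V(G)$ such that $G$ and
$K_{U,W}$ differ in at most $48T$ edges. In particular,
$\tau(G)\le48T$.
\end{lemma}

\begin{proof}
Put $\mu=-\lambda_n$. By \eqref{eq:moments} and $\lambda^2>m$,
\[
 6t\ge\lambda^3-\mu(2m-\lambda^2)>m(\sqrt m-\mu).
\]
Hence
\begin{equation}
\label{eq:mu}
 m-\mu^2\le2\sqrt m(\sqrt m-\mu)<12T.
\end{equation}
Let $y$ be a unit eigenvector for $-\mu$. Put $V_1=\{v:y_v>0\}$ and
$V_2=V(G)\setminus V_1$. Let $y_1,y_2$ be the restrictions of $y$ to
these sets, and let $M$ be the $V_1\times V_2$ block of $A_G$. Edges
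inside $V_1$ or $V_2$ contribute nonnegatively to $y^{\mathsf T}A_Gy$,
so
\[
 \mu\le-2y_1^{\mathsf T}My_2\le2\|M\|_{\op}\|y_1\|\|y_2\|
 \le\|M\|_{\op}.
\]
The rows $r_v$ of $M$, regarded as vectors, satisfy
\[
 \sum_{v\in V_1}\|Mr_v\|^2=\|MM^{\mathsf T}\|_{\Frob}^2\ge\mu^4,
 \qquad\sum_{v\in V_1}\|r_v\|^2\le m.
\]
Some nonzero row $r_u$ therefore has
$\|Mr_u\|^2/\|r_u\|^2\ge\mu^4/m\ge2\mu^2-m$. Let $W\subseteq V_2$ be
its support. By \eqref{eq:mu},
\[
 \sum_{v\in V_1}\frac{d_W(v)^2}{|W|}>m-24T.
\]
Put $U=\{v\in V_1:d_W(v)>|W|/2\}$, so that $u\in U$. For $0\le d\le|W|$
we have $\min\{d,|W|-d\}\le2(d-d^2/|W|)$. The number of edges in which
$G$ and $K_{U,W}$ differ is thus
\[
 m-\sum_{v\in V_1}d_W(v)+\sum_{v\in V_1}\min\{d_W(v),|W|-d_W(v)\}
 \le2\Bigl(m-\sum_{v\in V_1}\frac{d_W(v)^2}{|W|}\Bigr)<48T.
\]
Every triangle has an edge outside $K_{U,W}$. Choosing one end of each
such edge gives $\tau(G)\le48T$.
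\end{proof}

\begin{lemma}[The two parts and the changed edges]
\label{lem:balance}
In Lemma~\ref{lem:edit}, suppose that $m$ is large and
$T\le m^{1/4}/1000$. Name the sets so that $a=|U|\le b=|W|$, and put
$\rho=\sqrt{b/a}$. Let $q$ be the number of edges of $G$ inside $U$,
let $q'$ be the number of other edges of $G$ outside $K_{U,W}$, and let
$q''$ be the number of edges of $K_{U,W}$ missing from $G$. Put
$k=q+q'+q''$. Then
\begin{equation}
\label{eq:shape}
 |m-ab|\le k\le48T,\qquad t\ge q(b-k),\qquad\rho\ll T,
\end{equation}
and
\begin{equation}
\label{eq:balance}
 (2\rho-1)q>\Bigl(1-\frac2\rho\Bigr)q'+q''-\frac{12k^2}{a}.
\end{equation}
\end{lemma}

\begin{proof}
We have $m=ab+q+q'-q''$, and the ends of an edge in $U$ have at least
$b-k$ common neighbours in $W$. This gives the first two statements in
\eqref{eq:shape}. Note that $k\le m^{1/4}/20$.

By \eqref{eq:NZ}, $T\ge1/3$, so in proving $\rho\ll T$ we may assume
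$\rho>4$. Every vertex outside $U$ then has degree at most
$a+k<\sqrt m/2$. Take a Perron vector $x$ with largest entry $x_u=1$.
For $v\notin U$ we have $x_v\le d(v)/\lambda<1/2$, so $u\in U$.
Suppose that $q=0$. Then all neighbours of $u$ have entries below $1/2$.
Each edge of $G$ therefore contributes at most $1$ to the sum
\[
 \lambda^2=\sum_{v\sim u}\sum_{w\sim v}x_w,
\]
which contradicts $\lambda^2>m$. Hence $q\ge1$ and $b\le t+k$, and so
$\rho=b/\sqrt{ab}\ll T$.

For \eqref{eq:balance} we use a perturbation bound of the kind in
\cite[Lemma~3.3]{CZ}. Write $A_G=K+E$, where $K$ is the adjacency matrix
of $K_{U,W}$, and put $L=\sqrt{ab}$. Let $z$ have entries $(2a)^{-1/2}$
on $U$, $(2b)^{-1/2}$ on $W$, and $0$ elsewhere. Then $\|z\|=1$,
$Kz=Lz$, and $K$ is nonpositive on $z^\perp$. Put
$\gamma=z^{\mathsf T}Ez$. The matrix $E$ has $2k$ nonzero entries, all
equal to $\pm1$, so
\[
 \|E\|_{\op}\le\sqrt{2k}\le\frac L4,\qquad
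 \|Ez\|^2\le\frac{2k^2}a,\qquad|\gamma|\le\frac ka,\qquad
 L\gamma\le\rho q+\frac{q'}\rho-q''.
\]
A unit vector $\alpha z+w$ with $w\perp z$ has Rayleigh quotient at most
\[
 (1-\|w\|^2)(L+\gamma)+2\|Ez\|\|w\|+\|E\|_{\op}\|w\|^2
 \le L+\gamma+2\|Ez\|\|w\|-\frac L2\|w\|^2.
\]
Maximizing over $\|w\|$ gives $\lambda\le L+\gamma+4k^2/(aL)$. Since
$4k\le L$, squaring yields
\[
 m<\lambda^2\le ab+2L\gamma+\frac{12k^2}a
 \le ab+2\rho q+\frac{2q'}\rho-2q''+\frac{12k^2}a.
\]
Substituting $m=ab+q+q'-q''$ proves \eqref{eq:balance}.
\end{proof}

\begin{lemma}[A Nosal graph of prescribed size]
\label{lem:construction}
Let $m\ge1$, $1\le a<b$, $1\le q\le a/4$ and $p\ge0$ be integers with
$q+3p+|m-ab|\le ab/2$, and put $\rho=\sqrt{b/a}$. Suppose that
\begin{equation}
\label{eq:construction}
 2q\rho>m-ab,\qquad2q(\rho-1)>ab-m+6p.
\end{equation}
Then there is a Nosal graph $G$ with exactly $m$ edges, $t(G)=qb+p$ and
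$\tau(G)\ge q+p$.
\end{lemma}

\begin{proof}
Add a matching of $q$ edges to the smaller part of $K_{a,b}$, and add
$p$ disjoint triangles on new vertices. Put $d=ab+q+3p-m$. If $d\le0$,
add $-d$ isolated edges. If $d>0$, delete $d$ edges of $K_{a,b}$ that do
not meet the matching; at least $ab/2$ such edges are available. The
resulting graph has $m$ edges and $qb+p$ triangles, and it contains
$q+p$ vertex-disjoint triangles.

With $L$ and $z$ as in the preceding proof, the Rayleigh quotient of $z$
gives $\lambda\ge L+(q\rho-d_+)/L$. Consequently
\[
 \lambda^2\ge2L\lambda-L^2\ge ab+2q\rho-2d_+.
\]
The right side exceeds $m$ by the first inequality in
\eqref{eq:construction} when $d\le0$, and by the second when $d>0$.
\end{proof}

\section{Divisors in short intervals}
\label{sec:divisors}

We use three results from analytic number theory. Let $H(x,y,z)$ count
the positive integers $n\le x$ with a divisor in $(y,z]$. The first
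result is a special case of \cite[Theorem~1(v)]{Ford}.

\begin{lemma}[Ford]
\label{lem:Ford}
Fix $\eta>0$ and let $X$ be large. If $X^\eta\le y\le X$, $x\ge y^2$
and $2\le T\le(\log X)^2$, then $H(x,y,Ty)\asymp_\eta x\beta(X,T)$.
\end{lemma}

The second follows from \cite[Fundamental Lemma~6.3]{IK} in
dimension~$2$.

\begin{lemma}[The fundamental lemma of the sieve]
\label{lem:sieve}
For every $\eps>0$ there is $\kappa\ge1$ with the following property.
Let $z\ge2$, and let $P$ be a product of distinct odd primes at most
$z$. Let $g$ be multiplicative with $0\le g(p)\le2/p$ for $p\mid P$. For
every finitely supported nonnegative sequence $(a_n)$ and every $Y\ge0$,
\[
 \Bigl|\sum_{(n,P)=1}a_n-Y\prod_{p\mid P}(1-g(p))\Bigr|
 \le\eps Y\prod_{p\mid P}(1-g(p))
 +\sum_{\substack{d\mid P\\d\le z^\kappa}}
   \Bigl|\sum_{d\mid n}a_n-g(d)Y\Bigr|.
\]
\end{lemma}

The third is a special case of \cite[Corollary~1]{BC}, which sharpens a
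theorem of Duke, Friedlander and Iwaniec~\cite{DFI}.

\begin{lemma}[Bettin--Chandee]
\label{lem:BC}
Fix a smooth function $\psi$ supported in $[1,2]$. Let $j\ne0$ be an
integer, let $1\le N_1,N_2\le X^{0.501}$, and let $\mathcal A_i$ be a
set of integers in $[N_i,2N_i]$. Then
\begin{multline*}
 \sum_{\substack{n_1\in\mathcal A_1\\n_2\in\mathcal A_2}}\,
 \sum_{\substack{m_1,m_2\\m_2n_2-m_1n_1=j}}
 \psi\Bigl(\frac{m_1N_1}X\Bigr)\psi\Bigl(\frac{m_2N_2}X\Bigr)\\
 =\sum_{\substack{n_1\in\mathcal A_1,\ n_2\in\mathcal A_2\\
 (n_1,n_2)\mid j}}\frac{(n_1,n_2)}{n_1n_2}
 \int\psi\Bigl(\frac{xN_1}{n_1X}\Bigr)
     \psi\Bigl(\frac{(x+j)N_2}{n_2X}\Bigr)\,dx+O_\psi(X^{0.99}).
\end{multline*}
\end{lemma}

Indeed, in this setting the error term of \cite{BC} is at most
$(N_1N_2)^{17/20}(N_1+N_2)^{1/4}X^{o(1)}$.

For the next two lemmas, fix $0<\eps<1/100$, take $\kappa$ from
Lemma~\ref{lem:sieve}, let $X$ be large in terms of $\eps$, and let
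$2\le T\le\log X$. Put
\[
 z=X^{1/(1000(\kappa+1))},\quad
 w=\Bigl\lceil\frac4{\log(1+\eps)}\Bigr\rceil,\quad
 P=\prod_{w<p\le z}p,\quad V=\prod_{p\mid P}\Bigl(1-\frac1p\Bigr).
\]
Let $\mathcal L$ consist of the divisors $\ell\le z$ of $P$ with
$\ell/\varphi(\ell)\le1+\eps$. For $\ell\in\mathcal L$, let
$\mathcal U_\ell$ be the set of primes $u$ such that
$\sqrt X/T<du\le\sqrt X$ for some $d\mid\ell$. All these primes lie in
$[X^{0.49},X^{0.5}]$. Finally, put
\[
 E_\ell=\sum_{u\in\mathcal U_\ell}\frac1u,\qquad
 \nu=V\sum_{\ell\in\mathcal L}\frac{E_\ell}\ell.
\]
We shall count integers $\ell uv$ with $\ell\in\mathcal L$,
$u\in\mathcal U_\ell$ and $(v,P)=1$, which have density about $\nu$.
This factorization and the function $\Lambda$ below are modelled on the
lower bound argument in \cite{Ford}.

\begin{lemma}[The density of the chosen integers]
\label{lem:density}
We have $\nu\gg_\eps\beta(X,T)$.
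\end{lemma}

\begin{proof}
For a positive integer $\ell$, let $\Lambda(\ell)$ be the measure, with
respect to $dy/y$, of the set of $y>0$ for which $\ell$ has a divisor in
$(y,Ty]$. A union bound gives
\begin{equation}
\label{eq:submult}
 \Lambda(\ell_1\ell_2)\le\sigma_0(\ell_1)\Lambda(\ell_2).
\end{equation}
By partial summation and Lemma~\ref{lem:Ford},
\[
 \sum_{\ell\le z}\frac{\Lambda(\ell)}\ell
 \ge\int_{z^{1/8}}^{z^{1/4}}\int_{\sqrt z}^z
 \frac{H(x,y,Ty)}{x^2}\,dx\,\frac{dy}y
 \gg_\eps\beta(X,T)(\log z)^2.
\]
Write $\ell=\ell_1\ell_2$, where $\ell_2$ is the product of the primes
$p>w$ that divide $\ell$ exactly once. The sum of
$\sigma_0(\ell_1)/\ell_1$ over all possible $\ell_1$ is at most
\[
 \prod_{p\le w}\Bigl(1-\frac1p\Bigr)^{-2}
 \prod_{p>w}\Bigl(1+\frac3{p^2}+\frac4{p^3}+\cdots\Bigr)\ll_\eps1.
\]
By \eqref{eq:submult}, it follows that
\[
 \Sigma:=\sum_{\ell\le z,\ \ell\mid P}\frac{\Lambda(\ell)}\ell
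 \gg_\eps\beta(X,T)(\log z)^2.
\]
Since $\log(\ell/\varphi(\ell))\le\sum_{p\mid\ell}1/(p-1)$, another use
of \eqref{eq:submult} gives
\[
 \sum_{\ell\le z,\ \ell\mid P}\frac{\Lambda(\ell)}\ell
 \log\frac\ell{\varphi(\ell)}
 \le\sum_{p>w}\frac{2\Sigma}{p(p-1)}\le\frac{2\Sigma}w
 \le\frac\Sigma2\log(1+\eps).
\]
So the terms with $\ell\in\mathcal L$ make up at least half of $\Sigma$.

The set $\bigcup_{d\mid\ell}(\sqrt X/(dT),\sqrt X/d]$ has measure
$\Lambda(\ell)$ with respect to $du/u$. It is a disjoint union of
intervals $(y_1,y_2]$ with $y_2\ge2y_1$. The prime number theorem
therefore gives $E_\ell\gg\Lambda(\ell)/\log X$. By Mertens's theorem,
$V\gg1/\log z$. Hence
$\nu\gg\Sigma/(\log z\log X)\gg_\eps\beta(X,T)$.
\end{proof}

The next lemma is proved by a second moment calculation with a sieve,
in the spirit of work on almost primes in very short intervals (see
\cite{Mat}). The sieve loses only a factor $1+O(\eps)$ in the
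off-diagonal terms, and this is why almost all intervals can be reached.

\begin{lemma}[Short intervals containing a balanced product]
\label{lem:short}
Let $1\le h\le\log X$ be an integer. The number of $m\in(X,2X]$ for which
one of $m-1,\dots,m-h$ has a divisor in $(\sqrt X/T,\sqrt X]$ is at least
\[
 \frac{X}{1+O(\eps)+3/(h\nu)},
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Choose a smooth function $0\le\psi\le1$ that is supported in
$[1,2-3\eps]$ and equals $1$ on $[1+\eps,2-4\eps]$. Let $u^*$ be the
largest integer power of $1+\eps$ not exceeding $u$. Define
\[
 c_\ell(n)=\sum_{\substack{n=\ell uv\\u\in\mathcal U_\ell,\ (v,P)=1}}
 \psi\Bigl(\frac{\ell u^*v}X\Bigr),\qquad
 c(n)=\sum_{\ell\in\mathcal L}c_\ell(n).
\]
If $c(n)>0$, then $X\le n\le(2-\eps)X$ and $n$ has a divisor in
$(\sqrt X/T,\sqrt X]$. In every representation counted, $\ell=(n,P)$ and
$u$ is a prime factor of $n$ of size at least $X^{0.49}$. Hence
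$c(n)\le2$.

For fixed $\ell$ and $u$, the weight is $1$ when $v$ lies in a certain
interval of length $(1-5\eps)X/(\ell u^*)\ge X^{0.49}$.
Lemma~\ref{lem:sieve}, applied to this interval with $g(d)=1/d$, gives
\begin{equation}
\label{eq:first}
 C_1:=\sum_nc(n)\ge(1-7\eps)\nu X.
\end{equation}

Now fix $\ell,\ell'\in\mathcal L$ and $1\le j<h$. We claim that
\begin{equation}
\label{eq:correlation}
 \sum_nc_\ell(n)c_{\ell'}(n+j)
 \le(1+\eps)^4XV^2\frac{E_\ell E_{\ell'}}{\ell\ell'}\mathfrak S(j)
 +O_\eps\bigl(z^{3\kappa}X^{0.99}(\log X)^2\bigr),
\end{equation}
where, with $\gamma_p=(p-1)^{-2}$,
\[
 \mathfrak S(j)=(\ell,\ell')\one_{(\ell,\ell')\mid j}
 \prod_{p\mid P,\ p\nmid\ell\ell'}
 \bigl(1-\gamma_p+\gamma_p\,p\one_{p\mid j}\bigr).
\]
A nonzero term on the left has $\ell=(n,P)$ and $\ell'=(n+j,P)$. We may
therefore assume that
\begin{equation}
\label{eq:admissible}
 (\ell,j)=(\ell',j)=(\ell,\ell').
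\end{equation}

Consider the solutions of $\ell'u'v'-\ell uv=j$ with
$u\in\mathcal U_\ell$, $u'\in\mathcal U_{\ell'}$ and arbitrary positive
integers $v,v'$. Give each solution the weight
$\psi(\ell u^*v/X)\psi(\ell'(u')^*v'/X)$. The left side of
\eqref{eq:correlation} is the total weight of the solutions with
$(vv',P)=1$.

For divisors $e,e'\le z^\kappa$ of $P$, let $S(e,e')$ be the total weight
of the solutions with $e\mid v$ and $e'\mid v'$. For each of the
$O_\eps((\log X)^2)$ values of the pair $u^*,(u')^*$, apply
Lemma~\ref{lem:BC} with
\[
 n_1=\ell eu,\quad n_2=\ell'e'u',\quad
 N_1=\ell eu^*,\quad N_2=\ell'e'(u')^*.
\]
Here $N_i\le z^{\kappa+1}\sqrt X=X^{0.501}$. If $u=u'$, then
$(n_1,n_2)\nmid j$. If $u\ne u'$, then $(n_1,n_2)=(\ell e,\ell'e')$.
Let $\xi$ be a uniformly random residue modulo $P^2$. We obtain
\begin{equation}
\label{eq:typeI}
 S(e,e')=I\cdot\Pr(\ell e\text{ divides }\xi,\
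 \ell'e'\text{ divides }\xi+j)+O_\eps\bigl(X^{0.99}(\log X)^2\bigr),
\end{equation}
where
\[
 I=\sum_{u\ne u'}\frac1{uu'}\int
 \psi\Bigl(\frac{xu^*}{uX}\Bigr)
 \psi\Bigl(\frac{(x+j)(u')^*}{u'X}\Bigr)\,dx
 \le(1+\eps)XE_\ell E_{\ell'}.
\]
The number $I$ does not depend on $e$ or $e'$.

Let $B$ be the event that $\ell\mid\xi$ and $\ell'\mid\xi+j$. For a prime
$p\mid P$, let $B_p$ be the event that $\ell p\mid\xi$ or
$\ell'p\mid\xi+j$. By the Chinese remainder theorem, the events $B_p$
are independent conditionally on $B$. Let $g(p)$ be the conditional
probability of $B_p$, and extend $g$ multiplicatively. By
\eqref{eq:admissible}, each of the two alternatives in $B_p$ has
conditional probability at most $1/p$. Thus $g(p)\le2/p$.

For a divisor $d\le z^\kappa$ of $P$, expand
\[
 \one_{d\mid vv'}=\prod_{p\mid d}
 \bigl(\one_{p\mid v}+\one_{p\mid v'}-\one_{p\mid v}\one_{p\mid v'}\bigr)
\]
into at most $d^2$ terms and use \eqref{eq:typeI}. The solutions with
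$d\mid vv'$ have total weight
\[
 I\Pr(B)g(d)+O_\eps\bigl(d^2X^{0.99}(\log X)^2\bigr).
\]
By Lemma~\ref{lem:sieve}, the left side of \eqref{eq:correlation} is at
most
\[
 (1+\eps)I\Pr(B)\prod_{p\mid P}(1-g(p))
 +O_\eps\bigl(z^{3\kappa}X^{0.99}(\log X)^2\bigr).
\]
We have $\Pr(B)=(\ell,\ell')/(\ell\ell')$. If $p\mid\ell\ell'$, then
$1-g(p)\le1-1/p$. If $p\nmid\ell\ell'$, then
\[
 1-g(p)=1-\frac2p+\frac{\one_{p\mid j}}p
 =\Bigl(1-\frac1p\Bigr)^2
  \bigl(1-\gamma_p+\gamma_p\,p\one_{p\mid j}\bigr).
\]
By the definition of $\mathcal L$,
$\prod_{p\mid\ell\ell'}(1-1/p)^{-1}\le(1+\eps)^2$. Together these facts
prove \eqref{eq:correlation}.

Expanding its product shows that $\mathfrak S(j)$ is a convex combination
of functions $d\one_{d\mid j}$, with coefficients independent of $j$.
For every $d\ge1$,
\[
 \sum_{1\le j<h}(h-j)\,d\one_{d\mid j}\le\int_0^h(h-x)\,dx=\frac{h^2}2,
\]
so the same bound holds with $\mathfrak S(j)$ in place of
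$d\one_{d\mid j}$.

Put $Z(m)=\sum_{i=1}^hc(m-i)$. Then $Z$ is supported in $(X,2X]$ and
$\sum_mZ(m)=hC_1$. Summing \eqref{eq:correlation} over $j,\ell,\ell'$
and using $z^{3\kappa+2}\le X^{0.003}$, we get
\begin{align*}
 \sum_mZ(m)^2
 &=h\sum_nc(n)^2+2\sum_{1\le j<h}(h-j)\sum_nc(n)c(n+j)\\
 &\le2hC_1+(1+\eps)^4h^2\nu^2X+O_\eps(X^{0.995}).
\end{align*}
By Lemma~\ref{lem:density}, the error term is at most $\eps h^2\nu^2X$.
Hence \eqref{eq:first} gives
\[
 \frac{\sum_mZ(m)^2}{\bigl(\sum_mZ(m)\bigr)^2}
 \le\frac1X\Bigl(\frac3{h\nu}+1+O(\eps)\Bigr).
\]
By Cauchy--Schwarz, the number of $m$ with $Z(m)>0$ is at least the
reciprocal of the left side.
\end{proof}

\begin{lemma}[The distribution of $D$]
\label{lem:distribution}
Let $\mathcal N(X,T)$ count the integers $m\in(X,2X]$ with $D(m)\le T$.
For every $\eps>0$ there is $C_\eps$ such that, for $X$ large in terms
of $\eps$ and $10\le T\le\log X$,
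\[
 \frac X{1+\eps+C_\eps/(T\beta(X,T))}\le\mathcal N(X,T)\ll XT\beta(X,T).
\]
\end{lemma}

\begin{proof}
If $D(m)\le T$, then $|m-ab|\le T$ for some pair with
$1<\sqrt{b/a}\le T$. It follows that $ab\le3X$ and
$\sqrt X/(2T)<a\le2\sqrt X$. Hence
\[
 \mathcal N(X,T)\le(2T+1)\,H\bigl(3X,\sqrt X/(2T),2\sqrt X\bigr),
\]
and Lemma~\ref{lem:Ford} gives the upper bound.

For the lower bound, apply Lemmas~\ref{lem:density} and~\ref{lem:short}
with $T/5$ in place of $T$, with $h=\lfloor T/5\rfloor$, and with a
suitably smaller $\eps$. For each $m$ counted there, we have
$1\le m-ab\le T/5$ for some $a\le b$ with $\sqrt{b/a}\le\sqrt2\,T/5$.
By \eqref{eq:D-below}, $D(m)\le(\sqrt2+1)T/5+2\le T$. It remains to note
that $h\beta(X,T/5)\gg T\beta(X,T)$.
\end{proof}

\section{Larger cliques}
\label{sec:cliques}

In this section $r\ge3$ is fixed, implied constants may depend on $r$,
and $\pi_r=1-1/r\ge2/3$. We use the following classical bound
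(see~\cite{LS}). A graph with $n$ vertices and $pn^2/2$ edges, where
$p\ge\pi_r$, contains at least
\begin{equation}
\label{eq:LS}
 \frac{n^{r+1}}{(r+1)!}\prod_{i=1}^r\bigl(1-i(1-p)\bigr)
 \gg(p-\pi_r)n^{r+1}
\end{equation}
copies of $K_{r+1}$. As in \cite{Nik,LLZ}, we weight the vertices by the
squares of their Perron entries.

\begin{lemma}[Few cliques force a nearly Tur\'an size]
\label{lem:rigid}
Suppose that $G$ has $m$ edges, $\lambda^2>2\pi_rm$, and
$Tm^{(r-1)/2}$ copies of $K_{r+1}$. Then
$\dist\bigl(\sqrt{2m/\pi_r},\Z\bigr)\ll T/\sqrt m$.
\end{lemma}

\begin{proof}
Let $x$ be a unit Perron vector with largest entry $x_*$. Apply the
eigenvector equation twice at a vertex with this entry. Since
$(x_*-x_v)(x_*-x_w)\ge0$, we obtain
\[
 \lambda^2x_*\le\sum_{vw\in E(G)}(x_v+x_w)
 \le\sum_{vw\in E(G)}\Bigl(x_*+\frac{x_vx_w}{x_*}\Bigr)
 =mx_*+\frac\lambda{2x_*}.
\]
As $m<3\lambda^2/4$, this gives $x_*^2\le2/\lambda$.

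Put $p=\sum_{(u,v)}x_u^2x_v^2\le1$. By Cauchy--Schwarz,
$\lambda^2\le2mp$, so $p>\pi_r$. Apply \eqref{eq:LS} to blow-ups of $G$
in which the proportion of copies of $v$ tends to $x_v^2$. Summing over
the $(r+1)$-cliques $Q$ of $G$, we get
\[
 p-\pi_r\ll\sum_Q\prod_{v\in Q}x_v^2
 \le Tm^{(r-1)/2}(2/\lambda)^{r+1}\ll T/m.
\]
Put $N=\lambda/p\asymp\sqrt m$ and $y=\sqrt N\,x$. Then
$\sum_vy_v^2=N$ and $y_v^2\le2/p\le3$. Define
\[
 \theta_u=\sum_{v\sim u}(1-y_uy_v)^2,\qquad\Theta=\sum_u\theta_u.
\]
Expanding the squares gives
\begin{equation}
\label{eq:Theta}
 \Theta=2m-\lambda N=2m-\frac{\lambda^2}p
 \le2m\Bigl(1-\frac{\pi_r}p\Bigr)\ll T.
\end{equation}
In particular, $2m=pN^2+\Theta=\pi_rN^2+O(T)$, and so
\begin{equation}
\label{eq:N}
 \sqrt{2m/\pi_r}=N+O(T/N).
\end{equation}

The main step is the estimate
\begin{equation}
\label{eq:flat}
 \sum_ud(u)(1-y_u)^2=\sum_{(u,v)}(1-y_u)^2\ll\Theta.
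\end{equation}
Call $u$ \emph{good} if $y_u\ge1/4$ and $\sum_{v\sim u}y_v^2\ge3N/5$,
and \emph{bad} otherwise. If $y_u<1/4$, then $y_uy_v<1/2$ for all $v$,
and hence $d(u)\le4\theta_u$. If $u$ is bad and $y_u\ge1/4$, then
\[
 \sqrt{N\theta_u}\ge\sum_{v\sim u}y_v(1-y_uy_v)
 =y_u\Bigl(pN-\sum_{v\sim u}y_v^2\Bigr)\ge\frac N{60}.
\]
In this case $d(u)\le2\theta_u+2y_u^2N\ll\theta_u$. Thus only
$O(\Theta)$ edges have a bad end, and they contribute $O(\Theta)$ to
\eqref{eq:flat}.

Now let $u,v$ be adjacent good vertices. Their common neighbours $w$
satisfy $\sum_wy_w^2\ge N/5$. For each such $w$,
\[
 1-y_u^2=(1-y_uy_v)-y_u^2(1-y_vy_w)+y_uy_v(1-y_uy_w).
\]
Square this identity and average over $w$ with weights $y_w^2$. Since
$y$ is bounded, we obtain
\[
 (1-y_u)^2\le(1-y_u^2)^2\ll(1-y_uy_v)^2+\frac{\theta_u+\theta_v}N.
\]
There are at most $16N$ good vertices, so summing over these pairs
completes the proof of \eqref{eq:flat}.

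We draw two consequences. First, $d(v)\ge\lambda y_v/\sqrt3$, so
\begin{equation}
\label{eq:01}
 \sum_vy_v(1-y_v)^2\ll T/N.
\end{equation}
Second, \eqref{eq:Theta} gives
\[
 \sum_{(u,v)}(1-y_u)(1-y_v)=2m-2\lambda\sum_vy_v+\lambda N
 =\Theta+2\lambda\Bigl(N-\sum_vy_v\Bigr).
\]
The left side is $O(T)$ by \eqref{eq:flat} and Cauchy--Schwarz. Hence
$\sum_vy_v=N+O(T/N)$.

Let $n_0$ be the number of vertices with $y_v\ge1/2$. For every
$\alpha\ge0$,
\[
 \bigl|2\alpha-\alpha^2-\one_{\alpha\ge1/2}\bigr|\le8\alpha(1-\alpha)^2.
\]
Summing this at $\alpha=y_v$ and using \eqref{eq:01}, we find
\[
 n_0=2\sum_vy_v-N+O(T/N)=N+O(T/N).
\]
Since $n_0$ is an integer, the lemma follows from \eqref{eq:N}.
\end{proof}

\begin{lemma}[An unbalanced Tur\'an construction]
\label{lem:turan}
Let $m$ be large, let $n$ be an integer nearest to $\sqrt{2m/\pi_r}$,
and put $j=|m-\pi_rn^2/2|$. Then $g_r(m)\ll(j+1)n^{r-1}$.
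\end{lemma}

\begin{proof}
We have $j\ll n$. Put $i=\lceil\sqrt{4r(j+1)}\,\rceil$. Partition $n$
vertices into $r$ parts $V_1,\dots,V_r$ as equally as possible, with
$|V_1|\ge|V_2|$, and then move $i$ vertices from $V_2$ to $V_1$. The
complete $r$-partite graph on the new parts has
\[
 \frac{\pi_rn^2}2-\frac12\sum_{l=1}^r\Bigl(|V_l|-\frac nr\Bigr)^2
\]
edges. The subtracted term is at least $i^2\ge j$ and is $O(j+1)$. We
can therefore reach exactly $m$ edges by adding $O(j+1)$ edges inside
$V_3$. Every copy of $K_{r+1}$ contains an added edge, so there are
$O((j+1)n^{r-1})$ copies.

The degrees in $V_1$ and $V_2$ differ by at least $2i$, and both sets
have at least $n/(2r)$ vertices. The variance of the degrees is thus at
least $i^2/r\ge4(j+1)$. Since $\lambda^2\ge\sum_vd(v)^2/n$ and
$m\le n^2/2$,
\[
 \lambda^2-2\pi_rm\ge\frac{4m}{n^2}\Bigl(m-\frac{\pi_rn^2}2\Bigr)+4(j+1)
 \ge-2j+4(j+1)>0.\qedhere
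\]
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

For a pair $a\le b$ we continue to write $\rho=\sqrt{b/a}$, and we
abbreviate $D(m)$ to $D$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For the upper bound, take a pair $(a,b)$ of cost $D$. By
\eqref{eq:D-universal}, both $\rho$ and $|m-ab|$ are $O(m^{1/4})$. Put
\[
 q=\Bigl\lceil\frac{D+7s}\rho\Bigr\rceil,\qquad
 p=\begin{cases}0,&\rho\le2,\\s,&\rho>2.\end{cases}
\]
Then $q+p\ge s$ and $q/a\le(\rho+D+7s)/\sqrt{ab}\le7/30+o(1)<1/4$. Also
$q+3p+|m-ab|\ll\sqrt m$, and $2q\rho>D\ge m-ab$. The definition of the
cost gives
\[
 ab-m\le D(1-\rho^{-2})\le2D(1-1/\rho).
\]
Hence
\[
 2q(\rho-1)\ge(2D+14s)(1-1/\rho)>ab-m+6p.
\]
Lemma~\ref{lem:construction} now yields
\[
 f_s(m)\le qb+p\le(\rho+D+7s)\sqrt{ab}+s\ll(D+s)\sqrt m.
\]

For the lower bound, let $G$ be an $m$-edge Nosal graph with
$\tau(G)\ge s$ and $T\sqrt m$ triangles. Lemma~\ref{lem:edit} gives
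$1\le s\le48T$, so it remains to prove $D\ll T$. By
\eqref{eq:D-universal}, we may assume $T\le m^{1/4}/1000$ and apply
Lemma~\ref{lem:balance}.

If $ab\le m$, then $D\ll T$ by \eqref{eq:D-below} and \eqref{eq:shape}.
If $ab>m$ and $\rho>4$, then $b/(b-a)<2$, so the cost of $(a,b)$ is
$O(T)$. Finally, suppose that $j=ab-m\ge1$ and $\rho\le4$. Then
$a>\sqrt m/4$ and $k\le m^{1/4}/20$, so $12k^2/a<1/2$. Substituting
$q''=j+q+q'$ into \eqref{eq:balance} gives
\[
 j<2(\rho-1)q+\frac12.
\]
It follows that $j<4(\rho-1)k$. In particular $a<b$, and
\[
 \frac{bj}{b-a}=\frac{\rho^2j}{\rho^2-1}<\frac{4\rho^2k}{\rho+1}\le16k.
\]
The cost of $(a,b)$ is again $O(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Since $D\ge1$, Theorem~\ref{thm:all} gives
$cD\le f_s(m)/\sqrt m\le C_sD$ for constants $0<c\le1\le C_s$. The count
in \eqref{eq:count} thus lies between $\mathcal N(X,T/C_s)$ and
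$\mathcal N(X,T/c)$. Lemma~\ref{lem:distribution} proves
\eqref{eq:count} with $T_0=10C_s$. (If $T/c>\log X$, then
$T\beta(X,T)\gg1$ and the upper bound is trivial.)

Write $\Phi=\Phi(X)$, and let $w=w(X)\to\infty$ with
$w\le\log\log\log X$. For $T=w^{\pm1}\Phi$ we have
$\log T\asymp\log\log X$, and hence $T\beta(X,T)\asymp w^{\pm1}$. By
Lemma~\ref{lem:distribution} with $\eps$ arbitrarily small, all but
$o(X)$ integers $m\in(X,2X]$ satisfy
\begin{equation}
\label{eq:D-typical}
 \Phi/w\le D\le w\Phi.
\end{equation}
Let $w$ grow sufficiently slowly in terms of $\omega$, and let $X$ run
over the powers of $2$. This proves \eqref{eq:normal}.

For \eqref{eq:asymptotic}, we also discard every $m\in(X,2X]$ for which
some pair $a\le b$ satisfies
\[
 |m-ab|\le w^2\Phi,\qquad\rho\in[1,w]\cup[\Phi/w^2,w^2\Phi].
\]
For such a pair, $ab\le3X$ and $a\in(y,4w^4y]$, where $y$ is
$\sqrt X/(2w)$ or $\sqrt X/(2w^2\Phi)$. By Lemma~\ref{lem:Ford}, the
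number of discarded integers is
\[
 \ll w^2\Phi\cdot X\beta(X,4w^4)
 =Xw^2\Bigl(\frac{\log(4w^4)}{\log\log X}\Bigr)^{\delta}=o(X).
\]

Let $m$ be a remaining integer that satisfies \eqref{eq:D-typical}.
Call a pair $a\le b$ \emph{close} if $\rho\le w^2\Phi$ and
$|m-ab|\le w^2\Phi$. A close pair has $w<\rho<\Phi/w^2\le D/w$. Its cost
is at least $D$ and at most $\rho+|m-ab|/(1-\rho^{-2})$. Hence, uniformly
over close pairs,
\begin{equation}
\label{eq:close}
 \rho\to\infty,\qquad\rho=o(D),\qquad|m-ab|\ge(1-o(1))D.
\end{equation}

A pair of cost $D$ is close. Apply Lemma~\ref{lem:construction} to it
with $p=s$ and $q=\lceil(D+7s)/(2\rho-2)\rceil$. Condition
\eqref{eq:construction} holds because $2q(\rho-1)>|m-ab|+6s$. The size
conditions hold because $D$, $q$ and $\rho$ are $O(\log X)$. By
\eqref{eq:close},
\[
 f_s(m)\le qb+s
 \le\Bigl(\rho+\frac{(D+7s)\rho}{2\rho-2}\Bigr)\sqrt{ab}+s
 =\Bigl(\frac12+o(1)\Bigr)D\sqrt m.
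\]

Conversely, let $G$ attain $f_s(m)=T\sqrt m$. Then $T\le D\le w\Phi$, so
Lemma~\ref{lem:balance} applies. By \eqref{eq:shape}, the pair it
provides is close and $k^2/a=o(1)$. From \eqref{eq:balance},
\eqref{eq:close} and $k\ge|m-ab|$, we get
\[
 2\rho q\ge\Bigl(1-\frac2\rho\Bigr)k-o(1)\ge(1-o(1))D.
\]
Therefore
\[
 f_s(m)\ge q(b-k)=(1-o(1))\rho q\sqrt m
 \ge\Bigl(\frac12-o(1)\Bigr)D\sqrt m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Put $\Delta=\dist(\sqrt{2m/\pi_r},\Z)$. Lemma~\ref{lem:rigid} gives
$g_r(m)\gg_r m^{r/2}\Delta$, and the theorem of Li, Liu and
Zhang~\cite{LLZ} quoted in the introduction gives
$g_r(m)\gg_r m^{(r-1)/2}$. In Lemma~\ref{lem:turan} we have
$n\asymp\sqrt m$ and $j\ll n\Delta$, which gives the matching upper
bound. The last assertion holds because the sequence $\sqrt{2m/\pi_r}$
is uniformly distributed modulo $1$.
\end{proof}

\end{document}
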